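\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Tr}{{\rm Tr}}

\title[Space inversions and Kelvin transform]
{Space inversions and Kelvin transform through a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alili, Chaumont, Graczyk and \.Zak proved that a standard Markov process with a space inversion property admits a Kelvin transform, and that transient regular processes with the time inversion property can be inverted in space. We give short proofs of both theorems by writing the inversion property as the relation $P_t\K=\K P_{\gamma_t}$. This relation forces the function $h$ of the Doob transform to be excessive, so excessiveness never has to be checked in advance. In particular, the hypothesis that the radial part is a Bessel process can be dropped. As an application, we prove the conjecture of these authors on the stochastic inversion property.
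\end{abstract}

\maketitle

\section{Introduction}

Apply the map $x\mapsto x/\|x\|^2$ to a Brownian motion $B$ in $\R^n$, $n\ge3$, and change time by the inverse of $\int_0^t\|B_s\|^{-4}ds$. By a theorem of Yor \cite{yo}, the result is the Doob transform of $B$ by $h(x)=\|x\|^{2-n}$. The same function appears in the classical Kelvin transform $h(x)f(x/\|x\|^2)$ of a harmonic function $f$. Bogdan and \.Zak \cite{bz} treated isotropic stable processes by comparing potentials; a proof by L\'evy systems is given in \cite{ky}. Linear diffusions are considered in \cite{agz} and self-similar processes in \cite{ssmp}.

The general theory is due to Alili, Chaumont, Graczyk and \.Zak \cite{acgz}. Their main result has two parts.
\begin{itemize}
\item[(A)] If $X$ has the inversion property (IP) with involution $I$ and excessive function $h$, then $\K f=h\cdot f\circ I$ preserves harmonic, superharmonic and excessive functions \cite[Theorems 1 and 2]{acgz}.
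\item[(B)] A transient regular process with the time inversion property (t.i.p.) has IP with explicit characteristics, and IP passes to Doob transforms \cite[Theorem 5]{acgz}.
\end{itemize}
Our purpose is to simplify the proofs of both parts, which are Theorems \ref{kelvin} and \ref{tip} below. We know of no proofs in this generality other than the original ones.

In \cite{acgz}, part (A) is obtained from a dual Kelvin transform acting on harmonic measures. Excessive functions are assumed continuous. They are handled by Laplace transforms and a Tauberian theorem, or else by Dynkin's criterion for a superharmonic function to be excessive. Here all of (A) comes from evaluating one change of measure at an exit time and at a fixed time.

The larger saving is in (B). The proof in \cite{acgz} compares the potential of $I(X)$ with that of $X^h$ and quotes the uniqueness theorem of Hunt and Meyer \cite{hunt,meyer}. For this, $X^h$ must be known to exist, which is secured by assuming that the radial part of $X$ is a Bessel process or a Doob transform of one. The assertion on Doob transforms requires a further excessive function, and so it depends on (A). We observe instead that IP is equivalent to
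\[
P_t\K=\K P_{\gamma_t},\qquad t\ge0,
\]
a relation which makes sense for any positive $h$. Applied to the function $1$, it shows that $h$ is excessive. Conjugated by $H$, it gives IP for $X^H$. For transient processes it follows from its own integral over $t$, by the resolvent equation. Thus our proof of (B) uses no Bessel process, no Jacobian, no quoted uniqueness theorem for potentials, and nothing from (A).

Several ingredients are taken from earlier work. The use of exit positions, which a time change does not affect, comes from \cite[Lemma 7]{bz} and \cite{acgz}. The substitution $s=t\rho(x)\rho(y)$ in the potential is that of \cite{acgz}. The cancellation in Lemma \ref{potential} adapts the classical argument for the uniqueness of a resolvent, cf.\ \cite{meyer}. Excessive functions were already deduced from inversions, under a duality assumption, in \cite{ssmp}.

Section \ref{appli} contains three consequences which are not needed for (A) and (B). The complementary results of \cite{acgz} on dual inversions and extended generators are not discussed.

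\section{Inversion property and Kelvin transform}

\subsection{State space and notation}
Throughout, $X$ is a standard process \cite[Section I.9]{bg} on a locally compact set $E\subset\R^n$, realized on its canonical space, with lifetime $\zeta$ and cemetery $\Delta$. For $t<\zeta$, the path on $[0,t]$ is relatively compact in $E$. In the notation of \cite{acgz}, our $E$ is $\mathring S\setminus\{0\}$ and $\Delta$ stands for the absorbing states. As in that paper, functions vanish at these states. We put $X_\infty=\Delta$.

For a stopping time $T$ and a Borel set $B\subset E$, write
\[
P_Tf(x)=\e_x f(X_T),\qquad \tau_B=\inf\{s>0:X_s\notin B\}.
\]
The potential kernel of $X$ is $U=\int_0^\infty P_t\,dt$. Identities between kernels are understood on non-negative Borel functions, the value $+\infty$ being allowed.

Let $D\subset E$ be open. A Borel function $f$ on $E$ is {\it harmonic} on $D$ if $P_{\tau_B}f=f$ on $B$ for each open $B$ which is relatively compact in $D$. It is {\it superharmonic} on $D$ if this holds with $\le$ in place of $=$. It is {\it regular harmonic} on $D$ if $P_{\tau_D}f=f$ on $D$. Finally, $f\ge0$ is {\it excessive} on $D$ if, for $x\in D$, the quantity $\e_x(f(X_t),\,t<\tau_D)$ is at most $f(x)$ and tends to $f(x)$ as $t\downarrow0$. We omit ``on $D$'' when $D=E$.

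\subsection{Excessive functions, Doob transforms and time changes}
We need three textbook facts.

\smallskip
\noindent{\bf (F1)} The process killed on leaving an open set $D$ is standard. If $f$ is excessive on $D$ and $x\in D$, then $f(X_t){\bf 1}_{\{t<\tau_D\}}$ is a right-continuous $[0,\infty]$-valued supermartingale under $\p_x$. See \cite[Chapter X]{dynkin} and \cite[II(2.12)]{bg}.

\smallskip
\noindent{\bf (F2)} If $h$ is excessive and $0<h<\infty$, then $P^h_tf=h^{-1}P_t(hf)$ is the semigroup of a standard process $X^h$. Its laws $\p^h_x$ satisfy
\begin{equation}\label{doob}
\e_x\big(F\,h(X_T)\big)=h(x)\,\e^h_x(F,\ T<\zeta)
\end{equation}
for every stopping time $T$ of the universally completed natural filtration and every $\mathcal F_{T+}$-measurable $F\ge0$. See \cite[Chapter 11]{cw} and \cite[Section 62]{sharpe}.

\smallskip
\noindent{\bf (F3)} For a continuous function $v:E\to(0,\infty)$, let
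\[
A_t=\int_0^{t\wedge\zeta}\frac{ds}{v(X_s)},\qquad \gamma_t=\inf\{s:A_s>t\}.
\]
Then $\gamma$ is an increasing homeomorphism of $[0,A_\zeta)$ onto $[0,\zeta)$, and $\gamma_t=\infty$ for $t\ge A_\zeta$. Each $\gamma_t$ is a stopping time, and $(X_{\gamma_t})$ is a right-continuous Markov process with semigroup $(P_{\gamma_t})$, see \cite[V(2.11)]{bg}. By the substitution $t=A_s$, its potential kernel is $f\mapsto U(f/v)$.

\subsection{IP as a commutation relation}
Let $I$ be a continuous involution of $E$, with $I(\Delta)=\Delta$. Let $h:E\to(0,\infty)$ be Borel and let $v$ be as in (F3). Define
\[
\K f(x)=h(x)f(I(x)).
\]

\begin{defi}[\cite{acgz}]
The process $X$ has IP with characteristics $(I,h,v)$ if $h$ is excessive and, for each $x\in E$, the law of $Y=(I(X_{\gamma_t}),\,t\ge0)$ under $\p_{I(x)}$ is $\p^h_x$.
\end{defi}

The continuity of $I$ just means that $I(D)$ is open whenever $D$ is, which statement (A) presupposes. The trivial case $I={\rm Id}$, excluded in \cite{acgz}, does no harm here.

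In the following lemma, $h$ is not assumed to be excessive.

\begin{lemma}\label{commutation}
The process $X$ has IP with characteristics $(I,h,v)$ if and only if
\begin{equation}\label{comm}
P_t\K=\K P_{\gamma_t},\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The semigroup of $Y$ is $Q_tf(x)=P_{\gamma_t}(f\circ I)(I(x))$. Applied to $f\circ I$, relation \eqref{comm} reads $P_t(hf)=hQ_tf$, so it follows from IP. Conversely, if it holds, the choice $f=1$ gives
\[
P_th(x)=h(x)\,\p_{I(x)}(t<A_\zeta),
\]
which increases to $h(x)$ as $t\downarrow0$. Hence $h$ is excessive and $Q_t=P_t^h$. Right-continuous Markov processes with the same semigroup have the same laws.
\end{proof}

\subsection{Existence of the Kelvin transform}
We now prove (A).

\begin{theorem}\label{kelvin}
Assume that $X$ has IP with characteristics $(I,h,v)$, and let $D\subset E$ be open. If $f$ is regular harmonic, harmonic, superharmonic or excessive on $D$, then $\K f$ has the same property on $I(D)$.
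\end{theorem}

\begin{proof}
Let $B\subset E$ be Borel. The path $Y$ leaves $I(B)$ at time $A_{\tau_B}$ and at the point $I(X_{\tau_B})$, possibly equal to $\Delta$. Using \eqref{doob} and then IP, we obtain, for $f\ge0$,
\[
\e_x\K f(X_{\tau_{I(B)}})=h(x)\,\e^h_x f\big(I(X_{\tau_{I(B)}})\big)=h(x)\,\e_{I(x)}f(X_{\tau_B}),
\]
that is,
\begin{equation}\label{exit}
P_{\tau_{I(B)}}\K=\K P_{\tau_B}.
\end{equation}
Taking positive and negative parts extends this to signed $f$ wherever either side is defined. So $P_{\tau_B}f=f$ on $B$ implies $P_{\tau_{I(B)}}\K f=\K f$ on $I(B)$, and likewise with $\le$. The first three assertions follow, since $I$ matches the relatively compact open subsets of $D$ with those of $I(D)$.

At a fixed time $t$, the same two steps give
\begin{equation}\label{killed}
\e_x\big(\K f(X_t),\ t<\tau_{I(D)}\big)=h(x)\,\e_{I(x)}\big(f(X_{\gamma_t}),\ \gamma_t<\tau_D\big).
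\end{equation}
Let $f$ be excessive on $D$ and $x\in I(D)$. By (F1) and optional stopping, the right-hand side is at most $h(x)f(I(x))$. As $t\downarrow0$ we have $\gamma_t\downarrow0$, so it tends to this bound by (F1) and Fatou's lemma.
\end{proof}

\begin{rem}
We have not used the condition $f=0$ on $D^c$ of \cite[Theorem 1(i)]{acgz}, nor the continuity of $f$ and $h$ assumed in \cite[Theorem 2]{acgz}.
\end{rem}

\subsection{Stability of IP under Doob transforms}

\begin{proposition}\label{conj}
Assume that $X$ has IP with characteristics $(I,h,v)$, and let $H$ be excessive with $0<H<\infty$. Then $X^H$ has IP with characteristics $(I,\K H/H,v)$.
\end{proposition}

\begin{proof}
Let $H$ also denote multiplication by $H$. The Kelvin transform attached to the new characteristics is $H^{-1}\K H$. By \eqref{doob}, the kernel $P_T$ of the process $X^H$ is $H^{-1}P_TH$, both for $T=t$ and for $T=\gamma_t$. So \eqref{comm} for $X^H$ is the conjugate of \eqref{comm} for $X$, and Lemma \ref{commutation} applies.
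\end{proof}

\begin{rem}
If $D$ is open and $I(D)=D$, then \eqref{killed} is relation \eqref{comm} for $X$ killed on leaving $D$. The killed process therefore has IP, and Proposition \ref{conj} also covers functions $H$ which are excessive, positive and finite on $D$ only.
\end{rem}

\section{Space inversion of processes with the time inversion property}

\subsection{Transition densities of processes with t.i.p.}
A process has the t.i.p.\ of degree $\alpha>0$ when $(t^\alpha X_{1/t})$ is a time-homogeneous Markov process. The transition densities associated with this property by Gallardo and Yor \cite{gy} and Lawi \cite{lawi} are, on a cone $E\subset\R^n\setminus\{0\}$ and up to a Doob transform,
\begin{equation}\label{dens}
p_t(x,y)=t^{-n\alpha/2}\,\phi\Big(\frac{x}{t^{\alpha/2}},\frac{y}{t^{\alpha/2}}\Big)\,
\theta\Big(\frac{y}{t^{\alpha/2}}\Big)\exp\Big(-\frac{\rho(x)+\rho(y)}{2t}\Big).
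\end{equation}
Here $\phi,\theta\ge0$ are Borel, $\rho>0$ is continuous, and for some $\beta\in\R$ and all $c>0$,
\begin{equation}\label{hom}
\phi(cx,y)=\phi(x,cy),\qquad \rho(cx)=c^{2/\alpha}\rho(x),\qquad \theta(cx)=c^\beta\theta(x).
\end{equation}
Put $\delta=(n+\beta)\alpha$. The {\it regular} processes with t.i.p.\ of \cite{acgz} satisfy \eqref{dens} and \eqref{hom}, and in addition $\rho^{1/2}(X)$ is required to be a Bessel process of dimension $\delta$, up to a Doob transform and a scaling of time. We do not impose this last condition. The continuity of $\rho$ is implicit in \cite[Theorem 5]{acgz}, whose statement involves the Jacobian of $x\rho(x)^{-\alpha}$.

We call $X$ {\it transient} if the measure $U(x,\cdot)$ is $\sigma$-finite for every $x$. This holds if compact sets have finite potential, and also if the potential density is finite, as assumed in \cite{acgz}.

\subsection{From potentials to IP}
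For a transient process it suffices to check the time integral of \eqref{comm}. The next lemma does not use \eqref{dens}, and again $h$ need not be known to be excessive.

\begin{lemma}\label{potential}
Let $X$ be transient and let $h$ be continuous. If $U\K f=\K U(f/v)$ for all Borel $f\ge0$, then $X$ has IP with characteristics $(I,h,v)$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $U_\lambda$ and $V_\lambda$ be the resolvents of $(P_t)$ and $(P_{\gamma_t})$, and let $Vf=U(f/v)$. The hypothesis and the two resolvent equations are
\[
U\K=\K V,\qquad U=U_\lambda+\lambda U_\lambda U,\qquad V=V_\lambda+\lambda VV_\lambda .
\]
They give, without any subtraction,
\[
N:=U_\lambda\K V=U_\lambda\K V_\lambda+\lambda U_\lambda U\K V_\lambda=U\K V_\lambda,
\]
and then
\[
U_\lambda\K+\lambda N=U\K=\K V=\K V_\lambda+\lambda N.
\]
The measure $U\K(x,\cdot)$ is $\sigma$-finite, so we may cancel $\lambda N$ and get $U_\lambda\K=\K V_\lambda$.

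If $f$ is continuous with compact support in $E$, then so is $\K f$. The functions $t\mapsto P_t\K f(x)$ and $t\mapsto\K P_{\gamma_t}f(x)$ are therefore bounded and right-continuous. They have the same Laplace transform, so they coincide. Since such $f$ determine Radon measures, \eqref{comm} holds and Lemma \ref{commutation} applies.
\end{proof}

\subsection{IP for processes with t.i.p.}
We can now prove (B).

\begin{theorem}\label{tip}
Let $X$ be a transient process on a cone $E\subset\R^n\setminus\{0\}$ whose transition densities satisfy \eqref{dens} and \eqref{hom}. Then $X$ has IP with characteristics
\[
I(x)=x\rho(x)^{-\alpha},\qquad h=\rho^{1-\delta/2},\qquad v=\rho^2 .
\]
In particular, $h$ is excessive. Moreover, if $Z$ is this process, or any other process having IP with characteristics $(I,h,v)$, then each Doob transform $Z^H$ has IP with characteristics $(I,\K H/H,v)$.
\end{theorem}

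\begin{proof}
By \eqref{hom} we have $\rho\circ I=1/\rho$, so $I$ is an involution. Also,
\[
p_t(x,y)\,dy=\big(\rho(y)/t\big)^{\delta/2}k_t(x,y)\,\mu(dy),
\]
where
\[
k_t(x,y)=\phi(x,t^{-\alpha}y)\,e^{-(\rho(x)+\rho(y))/(2t)},\qquad
\mu(dy)=\theta(y)\rho(y)^{-\delta/2}dy.
\]
The density of $\mu$ is homogeneous of degree $-n$. In polar coordinates $y=r\omega$, the measure $\mu$ is thus the product of $dr/r$ and a measure in $\omega$. On each ray $I$ acts by $r\mapsto\rho(\omega)^{-\alpha}/r$, so $I$ preserves $\mu$.

Write $a=\rho(x)$ and $b=\rho(y)$. The first relation in \eqref{hom} and the identity $1/a+1/b=(a+b)/(ab)$ give
\[
k_t(I(x),I(y))=k_{tab}(x,y).
\]
Replacing the integration variable $y$ by $I(y)$, and then putting $s=tab$, we find for $f\ge0$
\begin{align*}
U(f/v)(I(x))
&=\int_E\int_0^\infty f(I(y))\,b^2\,(bt)^{-\delta/2}\,k_{tab}(x,y)\,dt\,\mu(dy)\\
&=\int_E\int_0^\infty f(I(y))\Big(\frac ba\Big)^{1-\delta/2}\Big(\frac bs\Big)^{\delta/2}k_s(x,y)\,ds\,\mu(dy)\\
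&=\frac{U\K f(x)}{h(x)}.
\end{align*}
This is the hypothesis of Lemma \ref{potential}. The last assertion is Proposition \ref{conj}.
\end{proof}

\begin{rem}\label{jac}
In \cite{acgz} the function $v$ is written as $\Jac(I)^{-1}\rho^{2-n\alpha}$, where $\Jac(I)=|\det I'|$. This equals $\rho^2$. Indeed, wherever $\rho$ is differentiable, $I'(x)=\rho^{-\alpha}({\rm Id}-\alpha\rho^{-1}x\,\nabla\rho^{T})$. Euler's identity $x\cdot\nabla\rho=2\rho/\alpha$ then yields $\det I'=-\rho^{-n\alpha}$.
\end{rem}

\begin{rem}
The Bessel condition does not follow from the hypotheses of Theorem \ref{tip}. For $n\ge2$, Brownian motion killed on leaving $\{x_n>0\}$ is transient and satisfies \eqref{dens} with $\alpha=1$, $\rho(x)=\|x\|^2$, $\theta=(2\pi)^{-n/2}$ and $\phi(x,y)=e^{x\cdot y}(1-e^{-2x_ny_n})$. The law of its lifetime is not determined by $\|x\|$, so its norm is neither a Bessel process nor a Doob transform of one.
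\end{rem}

\section{Applications}\label{appli}

\subsection{The stochastic inversion property}
In \cite[Section 2.7]{acgz}, a process having IP with characteristics $(I,h,v)$ is said to have the {\it stochastic inversion property} if $X^h$ has IP with characteristics $(I,1/h,v)$. This is proved there for continuous characteristics, under an absolute continuity or a full support assumption, and it is conjectured in general.

\begin{corollary}
Every standard process with IP has the stochastic inversion property.
\end{corollary}

\begin{proof}
The operator $\K^2$ is multiplication by $g=h\cdot h\circ I=\K h$, and $g$ is excessive by Theorem \ref{kelvin}. Using \eqref{exit} twice, we get $P_{\tau_B}(gf)=gP_{\tau_B}f$ for all Borel $B$ and $f\ge0$. Hence $g(X_{\tau_B})=g(x)$, $\p_x$-a.s.\ on $\{\tau_B<\zeta\}$.

Take $B=\{y:|g(y)-g(x)|<\varepsilon\}$. By (F1), $g(X)$ is right-continuous, so $|g(X_{\tau_B})-g(x)|\ge\varepsilon$ a.s.\ on $\{\tau_B<\zeta\}$. This event is therefore null. As $\varepsilon>0$ is arbitrary, $g(X)$ is constant on $[0,\zeta)$, and so $P_t^g=P_t$.

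By Proposition \ref{conj} with $H=h$, the inverted and time-changed process $X^h$ has the semigroup $(P_t^h)^{g/h}=P_t^g=P_t=(P_t^h)^{1/h}$. This is \eqref{comm} for $X^h$ and $(I,1/h,v)$, and Lemma \ref{commutation} concludes the proof.
\end{proof}

\subsection{Dynkin's characteristic operator}
Let ${\bf D}f(x)$ be the limit of the quotient $(P_{\tau_B}f(x)-f(x))/\e_x\tau_B$ as $B$ shrinks to $x$ through open neighbourhoods with finite mean exit time.

\begin{corollary}
If $X$ has IP with $h$ continuous, then ${\bf D}(\K f)(x)=\K v(x)\,{\bf D}f(I(x))$ whenever ${\bf D}f(I(x))$ exists.
\end{corollary}

\begin{proof}
Take $D=B$ and $f=v$ in \eqref{killed} and integrate over $t$. This gives
\[
\e_x\int_0^{\tau_{I(B)}}\K v(X_t)\,dt=h(x)\,\e_{I(x)}\tau_B .
\]
Since $\K v$ is positive and continuous, $h(x)\e_{I(x)}\tau_B/\e_x\tau_{I(B)}$ tends to $\K v(x)$ as $B$ shrinks to $I(x)$. By \eqref{exit}, the numerator of the quotient for $\K f$ at $x$ is $h(x)$ times the numerator for $f$ at $I(x)$.
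\end{proof}

\subsection{Wishart processes}
Consider the Wishart process with shape parameter $d>m-1$ on the non-zero, non-negative definite $m\times m$ matrices, $m\ge2$. Its trace is a squared Bessel process of dimension $md>2$, so the process avoids $0$ and is transient. Its densities \cite{ddmy} have the form \eqref{dens} with
\[
n=\frac{m(m+1)}2,\qquad \alpha=2,\qquad \rho=\Tr,\qquad \beta=\frac{m(d-m-1)}2 .
\]
Thus $\delta=md$, and Theorem \ref{tip} gives IP with
\[
I(x)=\frac{x}{(\Tr\,x)^2},\qquad h(x)=(\Tr\,x)^{1-md/2},\qquad v(x)=(\Tr\,x)^2.
\]
Corollary 4 of the arXiv version of \cite{acgz} has an additional factor $1/(m-1)$ in $v$. By Remark \ref{jac}, this factor should be omitted.

\end{document}
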